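\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\lh}{\bm\lambda}
\newcommand{\mh}{\bm\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathcal E}
\newcommand{\Ai}{\mathcal A}

\title{The phase diagram of the Plancherel--Hurwitz measure,\\ unconnected Hurwitz numbers and maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Plancherel--Hurwitz measure weights a partition of $n$ by its Plancherel probability times the $\ell$th power of its content-sum. Chapuy, Louf and Walsh proved laws of large numbers for it when $\ell$ is proportional to $n$. We treat every even $\ell$ and obtain limit laws.

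The measure has a discontinuous phase transition at $\ell_c\sim 0.3083\ldots\, n^{2/3}(\log n)^{4/3}$, with a critical window of bounded width. Below it, the partition has the Vershik--Kerov--Logan--Shepp shape and its first parts have shifted Airy fluctuations. Above it, and until the mixing window $\ell=n\log n+O(n)$, one long part detaches and has Gaussian fluctuations, while the next parts have Airy fluctuations. We also obtain an asymptotic equivalent of the unconnected Hurwitz numbers, hence of the return probability of the transposition walk, at all even times. Finally, we show that a giant component appears in random Hurwitz maps at the same threshold.
\end{abstract}

\section{Introduction and main results}

\subsection{From the Plancherel measure to the Plancherel--Hurwitz measure}

Write $f_\lambda$ for the number of standard Young tableaux of shape $\lambda\vdash n$. The Robinson--Schensted shape of a uniform permutation of $n$ letters follows the \emph{Plancherel measure} $\Pl_n(\lambda)=f_\lambda^2/n!$, whose asymptotics are known on two scales. Its rescaled profile $\psi_\lambda$ approaches the curve of Vershik--Kerov and Logan--Shepp \cite{VK77,LS},
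\[
\Omega(x)=\tfrac2\pi\big(x\arcsin\tfrac x2+\sqrt{4-x^2}\big)\quad(|x|\le2),\qquad \Omega(x)=|x|\quad(|x|>2).
\]
Its first parts, centred by $2\sqrt n$ and divided by $n^{1/6}$, converge to the points $\Ai_1>\Ai_2>\cdots$ of the Airy point process \cite{BDJ,Ok,BOO,Jo}. The law of $\Ai_1$ is the GUE Tracy--Widom distribution.

Let $H_{n,\ell}$ count the $\ell$-tuples of transpositions of $\mathfrak S_n$ with product the identity, and let $C_\lambda$ be the sum of the contents of the boxes of $\lambda$. Frobenius's formula reads $H_{n,\ell}=\sum_{\lambda\vdash n}\Pl_n(\lambda)C_\lambda^\ell$. Chapuy, Louf and Walsh \cite{CLW} turned its terms into a probability measure. Conjugation changes the sign of $C_\lambda$, so it is enough to study one half of it.

\begin{definition}[\cite{CLW}]
For even $\ell\ge2$, the positive half of the \emph{Plancherel--Hurwitz measure} is
\[
\P^+_{n,\ell}(\lambda)=\frac{2\,\Pl_n(\lambda)\,(C_\lambda)_+^\ell}{H_{n,\ell}},\qquad\text{where }x_+=\max(x,0).
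\]
\end{definition}

Let $\lh$ have this law and put $\tilde\lh=(\lh_2,\lh_3,\dots)$. The main theorem of \cite{CLW} concerns $\ell\sim2\theta n$. It states that, in probability, $\lh_1\sim2\ell/\log n$, the profile of $\tilde\lh$ tends to $\Omega$, and both $\lh_2$ and the number of parts are equivalent to $2\sqrt n$. That paper leaves the sublinear range open, and tentatively proposes $\ell\asymp\sqrt n$ as the point beyond which the first part carries the content-sum. We describe the whole range of $\ell$, with fluctuations. The transition turns out to occur much later.

We need some notation. Set
\begin{equation}\label{eq:Phi}
\Phi_m(t)=\frac{m^2t^2}4+\frac{m^3t^4}{24}+\frac{m^4t^6}{48},\qquad
\ed(m,t)=2\sqrt m+mt+\frac{m^{3/2}t^2}2 .
\end{equation}

\begin{definition}
Given sequences $m\to\infty$ and $t$, a sequence of random partitions $\mh$ is \emph{$(m,t)$-regular} if $\sup_x|\psi_{\mh}(x)-\Omega(x)|\to0$ in probability and each of
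\[
\Big(\frac{\mh_i-\ed(m,t)}{m^{1/6}}\Big)_{i\ge1},\qquad
\Big(\frac{\mh'_i-\ed(m,-t)}{m^{1/6}}\Big)_{i\ge1}
\]
converges to $(\Ai_i)_{i\ge1}$ in finite-dimensional distributions. Here $\mh'$ is the conjugate of $\mh$.
\end{definition}

Let $\rho=0.9404\ldots$ be the positive solution of $1-\rho=e^{-3\rho}$, and put
\[
\kappa=\big(648\rho^2(1-\rho)\big)^{-1/3}=0.3083\ldots,\qquad
L_0=n^{2/3}(\log n)^{1/3},\qquad \ell_0=n^{2/3}(\log n)^{4/3}.
\]
We call $\lambda\vdash n$ \emph{condensed} if $\lambda_1>L_0/2$. The first part of a condensed partition will be located by an explicit saddle point. For real $L\in[n^{2/3},n]$ and $t>0$, with $m=n-L$ and $x!=\Gamma(x+1)$, let
\begin{equation}\label{eq:S}
S(L,t)=\log\frac{n!}{L!^2\,m!}-\frac{2m}L+\ell\log\frac{\ell}{et}+tD(L)+\Phi_m(t),
\qquad D(L)=\frac{L(L-1)}2-m .
\end{equation}
This is strictly convex in $t$. Let $t_L$ be its minimiser and $S(L)=S(L,t_L)$. For $\ell\ge\ell_0/4$, let $L_*$ maximise $S(L)$ on $[L_0,n]$, and define
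\[
m_*=n-L_*,\qquad t_*=t_{L_*},\qquad q_*=\frac{m_*^2t_*^2}{2\ell},\qquad
\frac1{\sigma^2}=\frac1{m_*}+t_*\frac{1-3q_*}{1+q_*}.
\]
We will see that these quantities behave as follows.
\begin{itemize}
\item If $\ell\sim y\ell_0$ with $y\ge1/4$, then $q_*$ tends to the root $q\in(0,1/3)$ of $648y^3q(1-q)^2=1$, and $L_*\sim6(1-q)\ell/\log n$. At $y=\kappa$ we have $q=1-\rho$.
\item If $\ell_0\ll\ell\le(1+o(1))n\log n$, then $q_*\to0$, $L_*\sim\min\big(n,\,2\ell/\log(\ell^2/n)\big)$ and $t_*\sim2\ell/L_*^2$.
\end{itemize}

\begin{theorem}[Main result]\label{thm:main}
There is a real sequence $\ell_c=\ell_c(n)\sim\kappa\, n^{2/3}(\log n)^{4/3}$ with the following properties. Let $\ell=\ell(n)\ge2$ be any sequence of even integers, let $\lh$ have law $\P^+_{n,\ell}$, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] The probability that $\lh$ is condensed is
\[
\frac1{1+\exp\big(-\frac{3\rho}2(\ell-\ell_c)\big)}+o(1).
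\]
\item[(ii)] Suppose $\ell\le\ell_c+O(1)$. Conditioned on not being condensed, $\lh$ is $(n,\sqrt{2\ell}/n)$-regular. In particular,
\[
n^{-1/6}\big(\lh_1-2\sqrt n-\sqrt{2\ell}-\ell/\sqrt n\big)\xrightarrow{d}\Ai_1 .
\]
\item[(iii)] Suppose $\ell\ge\ell_c-O(1)$ and $\ell/n-\log n\to-\infty$. Conditioned on $\lh$ being condensed,
\[
\frac{\lh_1-L_*}{\sigma}\xrightarrow{d}\mathcal N(0,1),\qquad
\frac{C_{\tilde\lh}}{C_{\lh}}-q_*\xrightarrow{p}0,
\]
and $\tilde\lh$ is $(m_*,t_*)$-regular. Each of the two Airy limits holds jointly with the Gaussian limit and is independent of it.
\item[(iv)] Suppose $\ell/n-\log n\to c\in(-\infty,+\infty]$. Then $\tilde\lh$ converges in law to a Plancherel partition whose size is Poisson with mean $e^{-2c}$.
\end{enumerate}
\end{theorem}

By (i), the conditionings matter only when $\ell-\ell_c$ stays bounded. Within this window the first part jumps from about $2\sqrt n$ to about $6\rho\kappa L_0\approx1.74\,n^{2/3}(\log n)^{1/3}$, and it at once carries a fraction $\rho$ of the content-sum. That fraction tends to $1$ exactly when $\ell\gg\ell_0$.

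The transition can be understood by comparing costs, on a logarithmic scale. The bulk of the diagram supplies a content-sum $x$ at a convex cost of about $x^2/n^2$. A single row of length $L=\sqrt{2x}$ supplies it at a concave cost of about $L\log(L^2/n)$. The same competition governs sums of independent variables with stretched exponential tails, as found by Nagaev \cite{Na}.

\subsection{Hurwitz numbers, the transposition walk, and maps}

The number $H_{n,\ell}$ is an unconnected Hurwitz number, and $\binom n2^{-\ell}H_{n,\ell}$ is the return probability of the transposition walk after $\ell$ steps. For $\ell\sim2\theta n$ it was determined in \cite{CLW} up to a factor $e^{o(n)}$. We determine it up to a factor $1+o(1)$ for all $\ell$. Put
\[
A_{n,\ell}=(\ell-1)!!\Big(\frac{n^2}2\Big)^{\ell/2}\exp\Big(\frac{\ell^2}{6n}+\frac{\ell^3}{18n^2}\Big),\qquad
B_{n,\ell}=2\sigma\sqrt{\frac{2\pi}{1+q_*}}\,\exp\Big(S(L_*)-\frac{q_*}{1-q_*}\Big).
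\]

\begin{theorem}[Unconnected Hurwitz numbers]\label{thm:H}
For even $\ell=\ell(n)\ge2$, as $n\to\infty$,
\[
H_{n,\ell}\sim
\begin{cases}
A_{n,\ell}&\text{if }\ell-\ell_c\to-\infty,\\
A_{n,\ell}+B_{n,\ell}&\text{if }\ell\sim\ell_c,\\
B_{n,\ell}&\text{if }\ell-\ell_c\to+\infty\text{ and }\ell/n-\log n\to-\infty,\\
\frac2{n!}\binom n2^\ell\exp(e^{-2c})&\text{if }\ell/n-\log n\to c\in(-\infty,+\infty].
\end{cases}
\]
\end{theorem}

The last line, like Theorem~\ref{thm:main}(iv), belongs to the theory of mixing times and is included to complete the picture. The case $c=+\infty$ goes back to Diaconis and Shahshahani \cite{DS}, and for the profile in the window see Teyssier \cite{Te}. Louf and Teyssier \cite{LT} recently obtained equivalents beyond this window for connected double Hurwitz numbers. For fixed $\ell$, the first line is the moment form of Kerov's central limit theorem for $C_\lambda$ (see \cite{IO}).

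In the regime of \cite{CLW} our results take a simpler form.

\begin{corr}[The linear regime]\label{cor:lin}
Let $\ell\sim2\theta n$ with $\theta>0$. Let $L\in(\sqrt n,n)$ solve $L\log\frac{L^2}{n-L}=2\ell$, and put $m=n-L$. Then
\[
\Big(\frac{\lh_1-L}{\sqrt{2\ell}/\log n},\ \frac{\lh_2-2\sqrt m}{n^{1/6}}\Big)\xrightarrow{d}\big(\mathcal N(0,1),\Ai_1\big)
\]
with independent coordinates, and
\[
H_{n,\ell}\sim\frac{4\sqrt{\pi\ell}}{\log n}\,\frac{n!}{L!^2\,m!}\Big(\frac{L^2}2\Big)^\ell
\exp\Big(\frac{m^2\ell^2}{L^4}-\frac{2m\ell}{L^2}-\frac{\ell+2m}L\Big).
\]
\end{corr}

A tuple counted by $H_{n,\ell}$ encodes a \emph{pure Hurwitz map} \cite{CLW}. We only need the underlying multigraph. Its vertices are $1,\dots,n$, and each transposition gives an edge between the two points it exchanges. Call a component with two vertices and two edges a \emph{digon}.

\begin{theorem}[The giant component]\label{thm:map}
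Let $\ell\to\infty$ with $\ell=O(n)$. Suppose that the probability in Theorem~\ref{thm:main}(i) tends to $p$ and, if $p>0$, that $q_*\to q$. In a uniform pure Hurwitz map with $n$ vertices and $\ell$ edges, the largest fraction of the edges held by one component converges in law to a variable equal to $1-q$ with probability $p$, and to $0$ otherwise. All but $o_p(\ell)$ of the remaining edges lie in digons.
\end{theorem}

For $\ell\sim2\theta n$ with $\theta>1$, a component with a positive fraction of the edges was found in \cite{CLW}. Theorem~\ref{thm:map} shows that the fraction tends to $1$, for every $\theta>0$.

\subsection{Further questions}

We do not study the fluctuations of the profile in the bulk, or the joint law of the two edges of the diagram. We expect the two Airy limits to be independent. Our results also do not give the connected Hurwitz numbers in linear genus asked for in \cite{CLW}, because the giant component of Theorem~\ref{thm:map} has only $o_p(\ell)$ vertices.

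\subsection{Plan of the paper}

Section~\ref{sec:prelim} lists the classical facts that we use. Section~\ref{sec:tilt} studies the Plancherel measure tilted by $e^{tC_\lambda}$, with a cap on the first part. Section~\ref{sec:phase} reduces $\P^+_{n,\ell}$ to tilted measures and proves Theorems~\ref{thm:main} and~\ref{thm:H} and Corollary~\ref{cor:lin}. Section~\ref{sec:maps} proves Theorem~\ref{thm:map}.

Poissonised tilted measures were studied by Marshakov and Nekrasov \cite{MN} and by Eynard \cite{Ey}, who derives an expansion under a one-cut ansatz. We use instead identities obtained by adding or removing one box. They are close in spirit to Nekrasov's equations as used in \cite{BGG,GH}, and to Fulman's analysis of $C_\lambda$ along the growth process \cite{Fu}. They show that, at the edge of the diagram, changing $t$ has the same effect as changing $n$. The Airy limit can then be transported from $t=0$, in loose analogy with \cite{BFG}.

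\section{Partitions and the classical Plancherel case}\label{sec:prelim}

\subsection{Definitions and transition moments}

The box in row $i$ and column $j$ has content $c=j-i$. The rescaled profile $\psi_\lambda$ is the boundary of the diagram in the coordinates $(j-i,\,j+i)/\sqrt{|\lambda|}$, extended by $|x|$.

If $\lambda\vdash k$ is obtained by adding a box to $\mu$, let $c(\lambda/\mu)$ be the content of that box, and set $p^\uparrow(\mu,\lambda)=f_\lambda/(kf_\mu)$ and $p^\downarrow(\lambda,\mu)=f_\mu/f_\lambda$. These are Markov kernels, and
\begin{equation}\label{eq:rev}
\Pl_k(\lambda)\,p^\downarrow(\lambda,\mu)=\Pl_{k-1}(\mu)\,p^\uparrow(\mu,\lambda).
\end{equation}
Kerov's formulas \cite{Ke93,Ke00} state that, for $\lambda\vdash k$,
\[
\sum_\nu\frac{p^\uparrow(\lambda,\nu)}{z-c(\nu/\lambda)}
=\frac1z\prod_{\square\in\lambda}\frac{(z-c(\square))^2}{(z-c(\square))^2-1}
=\Big(z-k\sum_\mu\frac{p^\downarrow(\lambda,\mu)}{z-c(\lambda/\mu)}\Big)^{-1}.
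\]
Let $\alpha_j(\lambda)$ and $\beta_j(\lambda)$ be the $j$th moments of $c/\sqrt k$ under $p^\uparrow(\lambda,\cdot)$ and $p^\downarrow(\lambda,\cdot)$ respectively. Expanding at $z=\infty$, the first equality gives $\alpha_0,\dots,\alpha_3$, and the second gives $\alpha_{j+2}=\sum_{i=0}^j\beta_i\alpha_{j-i}$. Hence
\begin{equation}\label{eq:mom}
\begin{gathered}
\alpha_0=\alpha_2=1,\qquad\alpha_1=0,\qquad\alpha_3=\beta_1=2C_\lambda/k^{3/2},\\
\alpha_4=\beta_2+1,\qquad\alpha_5=\beta_3+2\alpha_3,\qquad\alpha_6=\beta_4+2\alpha_4-1+\alpha_3^2 .
\end{gathered}
\end{equation}

If $\lambda=(L,\mu_1,\mu_2,\dots)\vdash n$ and $m=n-L$, the hook-length formula gives
\begin{equation}\label{eq:row}
\Pl_n(\lambda)=\frac{n!}{L!^2\,m!}\,\Pl_m(\mu)\prod_{\square\in\mu}\Big(1-\frac1{L+1-c(\square)}\Big)^2,
\qquad C_\lambda=\binom L2-m+C_\mu .
\end{equation}
Indeed, before squaring, the product over column $j$ of $\mu$ telescopes to $(L-j+1)/(L-j+1+\mu_j')$.

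\subsection{Two limit theorems}

\begin{theorem}[\cite{LS,VK77,VK85}; see {\cite[Chapter 1]{Ro}}]\label{thm:vkls}
For each $\eps>0$ there is $\eta>0$ such that, for large $n$,
\[
\Pl_n\big(\lambda_1,\lambda_1'\le20\sqrt n\ \text{ and }\ \sup\nolimits_x|\psi_\lambda(x)-\Omega(x)|>\eps\big)\le e^{-\eta n}.
\]
\end{theorem}

\begin{theorem}[\cite{BDJ,Ok,BOO,Jo}]\label{thm:airy}
Under $\Pl_n$, for fixed $r$, the vector $\big(n^{-1/6}(\lh_i-2\sqrt n)\big)_{i\le r}$ converges in law to $(\Ai_i)_{i\le r}$.
\end{theorem}

\section{Proofs: The tilted Plancherel measure}\label{sec:tilt}

For $K,K'\in\mathbb N\cup\{\infty\}$ put
\[
M_k^{K,K'}(t)=\sum_{\lambda\vdash k,\ \lambda_1\le K,\ \lambda_1'\le K'}\Pl_k(\lambda)e^{tC_\lambda}.
\]
Let $\Q_{k,t}^{K,K'}$ be the probability measure proportional to the terms of this sum, and $\E_{k,t}^{K,K'}$ its expectation. We say that $(n,t,K)$ is \emph{admissible} if $t\ge0$, $K\ge10\sqrt n$ and
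\begin{equation}\label{eq:adm}
tj\le2\log(j^2/n)-8\qquad\text{for }10\sqrt n\le j\le\min(K,n).
\end{equation}
By concavity in $j$, condition \eqref{eq:adm} holds as soon as $t\sqrt n\le1/10$ and $tK\le2\log(K^2/n)-8$. This section proves the following result.

\begin{prop}\label{prop:tilt}
Let $t$ and $K$ depend on $n$, with $(n,t,K)$ admissible, $t\le\frac12n^{-13/20}$ and $K\ge20\sqrt n$. Let $\lh$ have law $\Q_{n,t}^{K,\infty}$. As $n\to\infty$:
\begin{enumerate}
\item[(i)] $\log M_n^{K,\infty}(t)=\Phi_n(t)+o(1)$;
\item[(ii)] $\lh$ is $(n,t)$-regular;
\item[(iii)] $\xi=\sqrt2\,(C_{\lh}-\Phi_n'(t))/n$ converges in law to $\mathcal N(0,1)$, jointly with and independently of either Airy limit in (ii).
\end{enumerate}
\end{prop}

\subsection{A bounding box}

As in \cite[Section 4]{CLW}, we delete a row and compare normalisations at different sizes. With an exponential tilt, Jensen's inequality provides the comparison.

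\begin{lemma}[No long rows or columns]\label{lem:box}
Let $(n,t,K)$ be admissible and $K'\ge10\sqrt n$. Write $M_k=M_k^{K,K'}(t)$ and $\Q_k=\Q_{k,t}^{K,K'}$. For $1\le k\le n$ and $j\ge10\sqrt n$,
\[
M_k\ge\tfrac12M_{k-1},\qquad \Q_k(\lambda_1=j)\le e^{-j},\qquad \Q_k(\lambda_1'=j)\le e^{-j}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$; the two probability bounds are trivial for $k=0$. Since $\alpha_1=0$, we have $\sum_\lambda p^\uparrow(\mu,\lambda)e^{tc(\lambda/\mu)}\ge1$. So \eqref{eq:rev} gives
\[
M_k\ge M_{k-1}\,\Q_{k-1}(\mu_1<K,\ \mu_1'<K')\ge(1-2e^{-10})M_{k-1}.
\]
Thus $M_{k-j}\le2^jM_k$ for $j\le k$. Deleting a first row of length $j$ from $\lambda\vdash k$ leaves a partition $\mu$ satisfying the same constraints. By \eqref{eq:row}, $\Pl_k(\lambda)\le(e^2n/j^2)^j\,\Pl_{k-j}(\mu)$ and $C_\lambda\le j^2/2+C_\mu$. For $j\le\min(K,k)$, condition \eqref{eq:adm} now yields
\[
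\Q_k(\lambda_1=j)\le\big(2e^2n\,e^{tj/2}/j^2\big)^j\le(2e^{-2})^j\le e^{-j}.
\]
If we delete a first column of length $j$ instead, then $C_\lambda=C_\mu+|\mu|-\binom j2\le C_\mu$. The bound becomes $(2e^2/100)^j\le e^{-j}$.
\end{proof}

By this lemma, $\Q_{n,t}^{K,\infty}$ gives mass $1-o(1)$ to $\{\lambda_1,\lambda_1'\le20\sqrt n\}$. It is therefore enough to prove Proposition~\ref{prop:tilt} with both caps equal to $\lfloor20\sqrt n\rfloor$.

For the rest of the section we fix these caps and drop them from the notation. We allow both signs of $t$, with $|t|\le n^{-13/20}$, and all sizes $k\le2n$. For large $n$ the triple $(2n,|t|,\lfloor20\sqrt n\rfloor)$ is admissible. Conjugation exchanges $t$ and $-t$, so Lemma~\ref{lem:box} applies to all these measures.

\subsection{A transport equation}

Fix $r\ge1$ and a smooth compactly supported function $G$ on $\mathbb R^r$. Given $\zeta=O(\sqrt n)$, define on partitions of any size
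\[
g(\lambda)=G\big(n^{-1/6}(\lambda_1-\zeta),\dots,n^{-1/6}(\lambda_r-\zeta)\big),\qquad u_k(t)=\E_{k,t}[g].
\]

\begin{lemma}\label{lem:transport}
Uniformly for $n/2\le k\le2n$ and $|t|\le n^{-13/20}$,
\begin{align}
\partial_t\log M_k(t)&=\Phi_k'(t)+O(n^{3/5}),\label{eq:dM}\\
u_k-u_{k-1}&=O(n^{-2/3}),\label{eq:lip}\\
\partial_tu_k&=\tfrac k2(\zeta-kt)(u_k-u_{k-1})+O(n^{3/5}).\label{eq:pde}
\end{align}
\end{lemma}

\begin{proof}
Put $\delta=n^{-3/20}$ and $s=t\sqrt k=O(\delta)$. Note that $n^{-2/3}\le\delta^4$, $n^{-1}\le\delta^6$ and $n^{3/2}\delta^6=n^{3/5}$. We start with $n/3\le k\le2n$. Each substitution of an estimate at size $k-1$ raises the lower end of this range by one, and this happens a bounded number of times. Steps 1--3 also apply to the constant function $g=1$.

\emph{Step 1: removing a box.} Sample $\lh$ from $\Q_{k,t}$, then $\mh$ from $p^\downarrow(\lh,\cdot)$, and write $\E_k$ for the expectation. Set
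\[
\gamma=c(\lh/\mh)/\sqrt k,\qquad\Delta=g(\lh)-g(\mh),\qquad\vartheta=M_k/M_{k-1}\ge1/2 .
\]
Because of the caps, $\gamma$ and each $\alpha_j$, $\beta_j$ are bounded.

We bound the probability that the removed box lies in a given row $i$ by the Cauchy--Schwarz argument of \cite{VK85}. Let $\lambda^{(i)}$ be $\lambda$ with a box removed from row $i$, with $f_{\lambda^{(i)}}=0$ if this is not a partition. Then
\[
\E_k\Big[\frac{f_{\lh^{(i)}}}{f_{\lh}}\Big]^2\le\E_k\Big[\frac{f^2_{\lh^{(i)}}}{f^2_{\lh}}\Big]
\le\frac{e^{20|t|\sqrt n}}{k\vartheta}=O(1/n).
\]
Now $\Delta=O(n^{-1/6})$, and $\Delta=0$ unless the box lies in one of the first $r$ rows. Hence
\begin{equation}\label{eq:Delta}
\E_k|\Delta|=O(n^{-2/3})=O(\delta^4).
\end{equation}

By \eqref{eq:rev}, a pair $(\lambda,\mu)$ within the caps has probability $\vartheta^{-1}\Q_{k-1,t}(\mu)\,p^\uparrow(\mu,\lambda)e^{s\gamma}$. By Lemma~\ref{lem:box}, the $\Q_{k-1,t}$-probability that $\mu$ reaches a cap is $O(e^{-\sqrt n})$. Expanding $e^{s\gamma}$, we obtain for bounded $\phi$ and $0\le j\le4$
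\begin{equation}\label{eq:loop0}
\vartheta\,\E_k[\gamma^j\phi(\mh)]=\sum_{i=0}^5\frac{s^i}{i!}\,\E_{k-1}[\phi\,\alpha_{i+j}]+O(\delta^6).
\end{equation}
Here and below, replacing $\sqrt{k-1}$ by $\sqrt k$ in a normalisation costs $O(1/n)$. Write $\langle\phi\rangle_k=\E_k[g(\lh)\phi(\lh)]$. Taking $\phi=g$ in \eqref{eq:loop0} gives
\begin{equation}\label{eq:loop}
\vartheta\big(\langle\beta_j\rangle_k-\E_k[\gamma^j\Delta]\big)=\sum_{i=0}^5\frac{s^i}{i!}\langle\alpha_{i+j}\rangle_{k-1}+O(\delta^6).
\end{equation}

\emph{Step 2: the first six moments.} The case $j=0$ of \eqref{eq:loop}, first for $g=1$ and then in general, shows that $\vartheta=1+s^2/2+O(\delta^3)$ and $u_k=u_{k-1}+O(\delta^3)$. Since $\alpha_3=\beta_1$ and $\alpha_3(\lh)-\alpha_3(\mh)=O(1/n)$, equation \eqref{eq:loop0} with $j=1$ and $\phi=\alpha_3$ gives
\[
\E_k[\alpha_3^2]=\E_k[\gamma\,\alpha_3(\mh)]+O(1/n)=O(\delta).
\]
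Also $\langle\beta_j\rangle_k=\langle\alpha_j\rangle_{k-1}+O(\delta)$ by \eqref{eq:loop}. With \eqref{eq:mom}, this yields
\[
\langle\alpha_3\rangle_k=O(\delta),\qquad\langle\alpha_4\rangle_k=2u_k+O(\delta),\qquad\langle\alpha_6\rangle_k=5u_k+O(\delta).
\]
By \eqref{eq:Delta}, the cases $j=1,2,3$ of \eqref{eq:loop} imply
\begin{align*}
\vartheta\langle\alpha_3\rangle_k&=su_{k-1}+\tfrac{s^2}2\langle\alpha_3\rangle_{k-1}+\tfrac{s^3}6\langle\alpha_4\rangle_{k-1}+O(\delta^4),\\
\vartheta\langle\beta_2\rangle_k&=u_{k-1}+s\langle\alpha_3\rangle_{k-1}+\tfrac{s^2}2\langle\alpha_4\rangle_{k-1}+O(\delta^3),\\
\langle\beta_3\rangle_k&=\langle\alpha_3\rangle_{k-1}+s\langle\alpha_4\rangle_{k-1}+O(\delta^2).
\end{align*}
The first line gives $\langle\alpha_3\rangle_k=su_k+O(\delta^3)$. Substitute this in all three lines and use \eqref{eq:mom}:
\begin{gather*}
\langle\alpha_3\rangle_k=\big(s+\tfrac13s^3\big)u_k+O(\delta^4),\qquad
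\langle\alpha_4\rangle_k=\big(2+\tfrac32s^2\big)u_k+O(\delta^3),\\
\langle\alpha_5\rangle_k=5su_k+O(\delta^2).
\end{gather*}

\emph{Step 3: back to $j=0$ and $j=1$.} By Step 2, the right sides of \eqref{eq:loop} for $j=0$ and $j=1$ are, up to $O(\delta^6)$,
\[
\big(1+\tfrac12s^2+\tfrac14s^4\big)u_{k-1}\qquad\text{and}\qquad\big(s+\tfrac56s^3+\tfrac23s^5\big)u_{k-1}.
\]
Taking $g=1$ in the first gives $\vartheta=1+s^2/2+s^4/4+O(\delta^6)$. Dividing by $\vartheta$, we obtain
\begin{align}
u_k-u_{k-1}&=\E_k[\Delta]+O(\delta^6),\label{eq:j0}\\
\langle\alpha_3\rangle_k&=\E_k[\gamma\Delta]+\big(s+\tfrac13s^3+\tfrac14s^5\big)u_{k-1}+O(\delta^6).\label{eq:j1}
\end{align}

\emph{Step 4: conclusion.} Equations \eqref{eq:j0} and \eqref{eq:Delta} give \eqref{eq:lip}. Since $\partial_t\log M_k=\frac12k^{3/2}\E_k[\alpha_3]$, equation \eqref{eq:j1} for $g=1$ gives \eqref{eq:dM}. Finally, $\partial_tu_k$ is the covariance of $C_{\lh}$ and $g(\lh)$. By \eqref{eq:j1} and \eqref{eq:lip},
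\[
\partial_tu_k=\tfrac12k^{3/2}\big(\langle\alpha_3\rangle_k-u_k\E_k[\alpha_3]\big)
=\tfrac12k^{3/2}\big(\E_k[\gamma\Delta]-s(u_k-u_{k-1})+O(\delta^6)\big).
\]
As $G$ has compact support, $\Delta\ne0$ forces $\gamma=\zeta/\sqrt k+O(n^{-1/3})$. Thus $\E_k[\gamma\Delta]=\zeta k^{-1/2}\E_k[\Delta]+O(1/n)$, and \eqref{eq:pde} follows from \eqref{eq:j0}.
\end{proof}

\subsection{Limit laws under the tilted measure}

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
We prove (i) and (ii) for all $|t|\le n^{-13/20}$. Theorem~\ref{thm:airy} gives $M_n(0)\to1$. Integrating \eqref{eq:dM} proves (i), because $n^{3/5}|t|\le n^{-1/20}$. The density of $\Q_{n,t}$ with respect to $\Pl_n$ is then $O(e^{20|t|n^{3/2}})=e^{o(n)}$. So the limit shape follows from Theorem~\ref{thm:vkls}.

For the first rows, take any $\zeta=\ed(n,t)+O(1)$. We smooth $u_k$ in the variable $k$. Let $\omega$ be a smooth probability density supported in $[-1,1]$, and set
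\[
U(x,\tau)=\int u_{\lfloor x-z\sqrt n\rfloor}(\tau)\,\omega(z)\,dz,\qquad v(x,\tau)=\frac x2(\zeta-x\tau),
\]
for $|x-n|\le n/4$ and $|\tau|\le n^{-13/20}$. Differentiating the kernel and using \eqref{eq:lip}, we find
\[
U(x,\tau)=u_{\lfloor x\rfloor}(\tau)+O(n^{-1/6}),\qquad\partial_x^2U=O(n^{-7/6}).
\]
Moreover $v=O(n^{3/2})$ and $\partial_xv=O(\sqrt n)$. Averaging \eqref{eq:pde} therefore gives
\[
\partial_\tau U=v(x,\tau)\big(U(x,\tau)-U(x-1,\tau)\big)+O(n^{3/5})=v\,\partial_xU+O(n^{3/5}).
\]
Let $x(\tau)$ solve $x'=-v(x,\tau)$ with $x(t)=n$. Between $0$ and $t$ we have $x(\tau)=n(1+O(\delta))$, and $U(x(\tau),\tau)$ changes by $O(n^{-1/20})$. Hence
\[
u_n(t)=u_{\lfloor x(0)\rfloor}(0)+o(1).
\]
With $s=t\sqrt n$,
\[
\log\frac{x(0)}n=\frac12\int_0^t\big(\zeta-\tau x(\tau)\big)\,d\tau=s+\frac{s^2}4+O(\delta^3).
\]
It follows that $2\sqrt{x(0)}=\sqrt n\,(2+s+s^2/2+O(\delta^3))=\zeta+O(n^{1/20})$. This error is $o(n^{1/6})$, so Theorem~\ref{thm:airy} gives
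\begin{equation}\label{eq:edge}
\E_{n,t}[g]\longrightarrow\E\,G(\Ai_1,\dots,\Ai_r).
\end{equation}
This is the Airy limit for the rows. Conjugation gives it for the columns, which proves (ii).

For (iii), let $|t|\le\frac12n^{-13/20}$, fix $w\in\mathbb R$ and put $t'=t+\sqrt2\,w/n$. Then
\[
\E_{n,t}[e^{w\xi}g]=\frac{M_n(t')}{M_n(t)}\,e^{-(t'-t)\Phi_n'(t)}\,\E_{n,t'}[g].
\]
We have $\Phi_n''\sim n^2/2$ between $t$ and $t'$, and $\ed(n,t')=\ed(n,t)+O(1)$. By (i) and \eqref{eq:edge}, the right side tends to $e^{w^2/2}\,\E\,G(\Ai_1,\dots,\Ai_r)$. For $g=1$ it tends to $e^{w^2/2}$. The continuity theorem for Laplace transforms, applied to the measures $\E_{n,t}[g;\xi\in\cdot\,]$ with $g\ge0$, proves (iii) for the rows. The columns again follow by conjugation.
\end{proof}

\section{Proofs: The phase diagram}\label{sec:phase}

\subsection{Notation and reduction to tilted measures}

It suffices to prove each limit along a further subsequence of any subsequence. We may thus assume that $\ell/\ell_0\to y\in[0,\infty]$, and that the other ratios introduced below converge. Until Section~\ref{sec:end} we also assume $\ell\le n\log n+O(n)$. Every tilt $t$ used below is $O(n^{-2/3}(\log n)^{2/3})$, and so is small enough for Proposition~\ref{prop:tilt} at any size $m\le n$.

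Let
\[
W(L)=\sum_{\lambda\vdash n,\ \lambda_1=L}\Pl_n(\lambda)(C_\lambda)_+^\ell,\qquad\text{so that}\qquad H_{n,\ell}=2\sum_LW(L).
\]
The function $\chi(z)=(z_+/\ell)^\ell e^{\ell-z}$ takes values in $[0,1]$. If $\ell\to\infty$, then $\chi(\ell+z\sqrt\ell)\to e^{-z^2/2}$ locally uniformly. For every $t>0$ we have $C_+^\ell=(\ell/et)^\ell e^{tC}\chi(tC)$. Together with \eqref{eq:row}, this gives
\begin{align}
\sum_{L\le K}W(L)&=\Big(\frac\ell{et}\Big)^\ell M_n^{K,\infty}(t)\;\E_{n,t}^{K,\infty}[\chi(tC_{\lh})],\label{eq:low}\\
W(L)&=e^{S(L,t)-\Phi_m(t)}M_m^{L,\infty}(t)\;\E_{m,t}^{L,\infty}\big[R_L(\mh)\,\chi(tD(L)+tC_{\mh})\big],\label{eq:high}
\end{align}
where in the second identity $L\ge n^{2/3}$, $m=n-L$ and
\[
R_L(\mu)=e^{2m/L}\prod_{\square\in\mu}\Big(1-\frac1{L+1-c(\square)}\Big)^2 .
\]
Both identities hold term by term. They therefore also describe the law of $\lh$ given $\lh_1\le K$, and the law of $\tilde\lh$ given $\lh_1=L$.

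The integrand in \eqref{eq:high} is bounded. Indeed it vanishes unless $C_\mu>-L^2/2$, and in that case the convexity of $c\mapsto1/(L+1-c)$ gives, for large $n$,
\[
\log R_L(\mu)\le\frac{2m}L-\frac{2m}{L+1}-\frac{2C_\mu}{(L+1)^2}\le2 .
\]
Using Proposition~\ref{prop:tilt}(i), or a trivial bound when $m$ is bounded, we deduce the uniform estimate
\begin{equation}\label{eq:ub}
W(L)=O\big(e^{S(L,t)}\big)\qquad\text{whenever $(m,t,L)$ is admissible.}
\end{equation}
This applies in particular if $tL\le2\log(L^2/n)-8$. Finally, Stirling's formula gives
\begin{equation}\label{eq:Srough}
S(L,t)=-L\log\frac{L^2}n+\ell\log\frac\ell{et}+\frac{tL^2}2+\Phi_m(t)+O(L).
\end{equation}

\subsection{Partitions that are not condensed}

\begin{lemma}\label{lem:dilute}
Let $\ell\le\ell_0/2$. Then $2\sum_{L\le L_0/2}W(L)\sim A_{n,\ell}$, and conditioned on not being condensed, $\lh$ is $(n,\sqrt{2\ell}/n)$-regular. If $y=0$, then also $\sum_{L>L_0/2}W(L)=o(A_{n,\ell})$.
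\end{lemma}

\begin{proof}
Put $t_0=\sqrt{2\ell}/n$ and $K=\lfloor L_0/2\rfloor$, and let $t\in(0,t_0]$ solve $t\Phi_n'(t)=\ell$. Then $tK\le\frac12\log n$, while $2\log(K^2/n)\sim\frac23\log n$. So $(n,t,K)$ is admissible.

With $h=2\ell/n$, the equation for $t$ gives $nt^2=h-h^2/3+O(h^3)$. Hence
\[
\ell\log\frac\ell{et}+\Phi_n(t)=\ell\log\frac{\ell\sqrt n}e+\frac n4\Big(-h\log h+h+\frac{h^2}6+\frac{h^3}{36}+O(h^4)\Big).
\]
As $nh^4\to0$, this equals $\frac\ell2\log\frac{\ell n^2}{2e}+\frac{\ell^2}{6n}+\frac{\ell^3}{18n^2}+o(1)$.

Next, $tC_{\lh}=\ell+(1+o(1))\sqrt\ell\,\xi$. We may assume that $\ell$ is constant or tends to infinity. In both cases Proposition~\ref{prop:tilt}(iii) shows that the expectation in \eqref{eq:low} is equivalent to
\[
\int\chi(\ell+z\sqrt\ell)\,\frac{e^{-z^2/2}}{\sqrt{2\pi}}\,dz=\frac12(\ell-1)!!\Big(\frac e\ell\Big)^{\ell/2},
\]
which is bounded away from $0$. This proves the first claim.

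The conditional law thus has a bounded density with respect to $\Q_{n,t}^{K,\infty}$. Up to $o_p(1)$, this density is a fixed continuous function of $\xi$. By the independence in Proposition~\ref{prop:tilt}(iii), $(n,t)$-regularity is preserved. We may replace $t$ by $t_0$, since $n(t_0-t)=O(\ell^{3/2}/n)=O(\log^2n)$.

Now let $y=0$ and $L>L_0/2$. Apply \eqref{eq:ub} and \eqref{eq:Srough} with $t=\min(t_0,\frac{\log n}{3L})$. Since $\log(t_0/t)\le3t_0L/\log n$,
\[
\log\frac{W(L)}{A_{n,\ell}}\le-\frac{L\log n}6+\frac{3\ell t_0L}{\log n}+O(L+\ell).
\]
Here $\ell t_0=o(\log^2n)$ and $\ell=o(L\log n)$. The right side is $-(\frac16-o(1))L\log n$, and we sum over $L$.
\end{proof}

\subsection{First-order location of the first part}\label{sec:rough}

From now on $y>0$. Define
\[
a=\log\frac{\ell^2}n,\qquad\Lambda=\log\frac{\ell^2}{ea^2},\qquad
b=\lim\frac{n^2a^4}{\ell^3}=\frac1{81y^3},\qquad\bar x=\lim\frac{na}\ell\in[1,\infty].
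\]
Then $a\asymp\log n$, and $\bar x<\infty$ implies $b=0$. We use the variables $x,\tau$ given by $L=x\ell/a$ and $t=\tau a^2/\ell$. By \eqref{eq:Srough},
\begin{equation}\label{eq:F}
S(L,t)=\ell\big(\Lambda+F(x,\tau)+o(1)\big),\qquad F(x,\tau)=-\log\tau+\frac{\tau x^2}2+\frac{b\tau^2}4-x,
\end{equation}
uniformly for $L\in[n^{2/3},n]$ with $x$ bounded and $\tau$ in a compact subset of $(0,\infty)$. For all $x\ge1$, the choice $\tau=x^{-2}$ is allowed in \eqref{eq:ub}, and \eqref{eq:Srough} gives for this choice
\begin{equation}\label{eq:large}
S(L,t)\le\ell\big(\Lambda+2\log x-x/2+O(1)\big).
\end{equation}

Let $F(x)=\inf_\tau F(x,\tau)$. For $x>0$ the infimum is attained at the positive root $\tau(x)$ of $x^2\tau+b\tau^2=2$. By convexity in $t$, uniformly for $x$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{eq:SL}
t_L=(\tau(x)+o(1))a^2/\ell,\qquad S(L)=\ell\big(\Lambda+F(x)+o(1)\big).
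\end{equation}
We have $F(0)=\frac12+\frac12\log\frac b2$, which is $-\infty$ if $b=0$. If $b>0$, Stirling's formula gives
\begin{equation}\label{eq:Arough}
\log A_{n,\ell}=\ell\big(\Lambda+F(0)+o(1)\big).
\end{equation}

The derivative $F'(x)=x\tau(x)-1$ has the sign of $x^2(2-x)-b$. If $b\ge32/27$, then $F$ is strictly decreasing. Otherwise write
\[
b=8q(1-q)^2\quad\text{with }q\in[0,\tfrac13),\qquad x_*=\min\big(2(1-q),\bar x\big).
\]
On $[0,\bar x]$, the function $F$ then decreases on an initial interval (empty if $b=0$), increases up to $x_*$, and decreases afterwards. When $x_*=2(1-q)$ we have $\tau(x_*)=1/x_*$, and
\begin{equation}\label{eq:gap}
F(x_*)=\log x_*-1+\tfrac32q,\qquad F(x_*)-F(0)=-\tfrac12\log q-\tfrac32(1-q).
\end{equation}
The last expression decreases in $q\in(0,1/3)$. It vanishes at $q=1-\rho$, that is, at $y=\kappa$. So the set $\mathcal X$ of maximisers of $F$ on $[0,\bar x]$ is $\{0\}$, $\{0,x_*\}$ or $\{x_*\}$ according as $y<\kappa$, $y=\kappa$ or $y>\kappa$. Let $F_{\max}$ be the maximum.

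\begin{lemma}[Localisation]\label{lem:loc}
For each $\eps>0$ there is $\eta>0$ such that, for large $n$, the sum of $W(L)$ over all $L$ with $\operatorname{dist}(aL/\ell,\mathcal X)\ge\eps$ is at most $\exp\big(\ell(\Lambda+F_{\max}-\eta)\big)$. Moreover, if $y\ge1/4$, then $L_*\sim x_*\ell/a$, $q_*\to q$ and $\liminf L_*/L_0>1$.
\end{lemma}

\begin{proof}
There are only $n=e^{o(\ell)}$ values of $L$. Large $x$ are handled by \eqref{eq:large}. If $0\notin\mathcal X$, choose $\tau$ with $F(0,\tau)<F_{\max}$ and take $K=\lfloor\ell/(\tau a)\rfloor$. Then $tK\le a$, so $(n,t,K)$ is admissible. By \eqref{eq:low}, the values $L\le K$ contribute at most $\exp\big(\ell(\Lambda+F(0,\tau)+o(1))\big)$.

It remains to treat $x$ in a compact subset of $(0,\infty)$. The optimal tilt may not be admissible, so we truncate it. Put $\tilde\tau(x)=\min(\tau(x),2/x)$ and $\tilde F(x)=F(x,\tilde\tau(x))$. For fixed $\eta'\in(0,1)$, the choice $\tau=(1-\eta')\tilde\tau(x)$ is allowed in \eqref{eq:ub}, because $\log(L^2/n)\sim a$. Letting $\eta'\to0$ gives, uniformly,
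\[
W(L)\le\exp\big(\ell(\Lambda+\tilde F(x)+o(1))\big).
\]
The continuous function $\tilde F$ equals $F$ outside the possibly empty interval $I=\{x>0:x+2b/x^2<1\}$. On $I$ we have $\tilde F(x)=\log(x/2)+b/x^2$, which is strictly increasing since $2b/x^2<1$. As $\sup I\le1\le\bar x$, it follows that $\tilde F<F(\sup I)\le F_{\max}$ on $I$. Thus $\tilde F<F_{\max}$ on $(0,\bar x]\setminus\mathcal X$, and the first claim follows by compactness.

Let $y\ge1/4$, so that $b<32/27$. The endpoint $L_0$ corresponds in the limit to $x_0=1/(3y)\le4/3$, and $b=x_0^3/3$. If $x_0>0$, then $x_0^2(2-x_0)>b$. In all cases, therefore, $x_0<x_*$ and $x_*$ is the only maximiser of $F$ on $[x_0,\bar x]$. Now \eqref{eq:F}, \eqref{eq:large} and \eqref{eq:SL} give $aL_*/\ell\to x_*$. (If $x_0=0$, small $x$ are excluded by taking $\tau$ large in \eqref{eq:F}.) Finally $q_*\to b\tau(x_*)^2/2=q$.
\end{proof}

Together with \eqref{eq:SL}, this proves the asymptotics of $L_*$, $t_*$ and $q_*$ stated in the introduction.

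\subsection{Fluctuations of condensed partitions}\label{sec:local}

Let $y\ge1/4$, and let $J=\{L\le n:|aL/\ell-x_*|\le\eps\}$ for a small fixed $\eps>0$. By Lemma~\ref{lem:loc}, $L_*\in J\subset(L_0,n]$ for large $n$. Write $q_L=m^2t_L^2/(2\ell)$ and $\Psi=\Gamma'/\Gamma$.

\begin{lemma}[Concavity]\label{lem:conc}
If $\eps$ is small enough then, uniformly on $J$, we have $W(L)=O(e^{S(L)})$ and
\begin{equation}\label{eq:S2}
S''(L)=-\Psi'(m+1)-t_L\Big(\frac{1-3q_L}{1+q_L}+o(1)\Big)<0,\qquad\frac{dt_L}{dL}=O(t_L/L).
\end{equation}
\end{lemma}

\begin{proof}
For the first claim we check that $(m,t_L,L)$ is admissible. If $x_*>1$, then $x_*\tau(x_*)<2$, and this follows from \eqref{eq:SL}. If $x_*=1$, then $\ell\sim n\log n$, and on $J$ we have $m\le n/2$ and $t_L\le3(\log n)/n$. Any $j$ with $0<10\sqrt m\le j\le m$ lies in $[100,n/2]$ and satisfies $j^2/m\ge j$. The concave function $2\log j-8-3j(\log n)/n$ is positive at both ends of this interval, which gives \eqref{eq:adm}.

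The equation for $t=t_L$ is $tD(L)+t\Phi_m'(t)=\ell$. Hence
\begin{equation}\label{eq:shares}
t\Phi_m'(t)=(q_L+o(1))\ell,\qquad tL^2/2=(1-q_L+o(1))\ell .
\end{equation}
Since $tL\asymp\log n$ and $n/L^2\to0$, the second partial derivatives of \eqref{eq:S} at $(L,t_L)$ are
\[
S_{LL}=-\Psi'(m+1)+t(1+o(1)),\qquad S_{Lt}\sim L,\qquad S_{tt}=\frac{\ell}{t^2}(1+q_L+o(1)).
\]
Now use $S''=S_{LL}-S_{Lt}^2/S_{tt}$ and $dt_L/dL=-S_{Lt}/S_{tt}$. For the sign, note that $q_L=b\tau(x)^2/2+o(1)$ stays below a constant less than $1/3$ when $\eps$ is small.
\end{proof}

We will also use the first derivative
\begin{equation}\label{eq:S1}
S'(L)=-2\Psi(L+1)+\Psi(m+1)+\frac{2n}{L^2}+t_L\big(L+\tfrac12\big)-(\partial_m\Phi_m)(t_L).
\end{equation}
For $L\in J$ with $m$ bounded, it reads
\begin{equation}\label{eq:S1b}
S'(n-m)=2(\ell/n-\log n)+\Psi(m+1)+o(1).
\end{equation}

\begin{lemma}\label{lem:cond}
If $\ell/n-\log n\to-\infty$, then $2\sum_{L\in J}W(L)\sim B_{n,\ell}$, and the conclusions of Theorem~\ref{thm:main}(iii) hold conditionally on $\lh_1\in J$.
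\end{lemma}

\begin{proof}
If $m_*$ were bounded along a subsequence, \eqref{eq:S1b} would give $S'(L_*)<0$, contradicting maximality. So $m_*\to\infty$ and $S'(L_*)=0$. It follows that $\sigma\to\infty$, $\sigma\le\sqrt{m_*}$ and $\sigma=O(t_*^{-1/2})=o(L_*)$. By \eqref{eq:S2}, $S''(L)\sim-\sigma^{-2}$ for $L=L_*+O(\sigma)$. Therefore, locally uniformly in $z$,
\begin{equation}\label{eq:gauss}
S(L_*+z\sigma)-S(L_*)\to-z^2/2 .
\end{equation}

Take any integer sequence $L=L_*+O(\sigma)$, and apply Proposition~\ref{prop:tilt} in \eqref{eq:high} with $t=t_L$. We have exactly $tD(L)+tC_{\mh}=\ell+\sqrt{q_L\ell}\,\xi$. With probability tending to $1$, all contents of $\mh$ are $O(\sqrt m)$, and then
\[
\log R_L(\mh)=-\frac{2C_{\mh}}{L^2}+O\Big(\frac m{L^2}+\frac{m^2}{L^3}\Big)=-\frac q{1-q}+o_p(1).
\]
Here we used \eqref{eq:shares} and $L^3\ge n^2\log n$. The bounded integrand in \eqref{eq:high} is thus $e^{-q/(1-q)}e^{-q\xi^2/2}+o_p(1)$, and so
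\[
W(L)\sim e^{S(L)}\,\frac{e^{-q/(1-q)}}{\sqrt{1+q}} .
\]
By Lemma~\ref{lem:conc} and \eqref{eq:gauss}, $W(L)=O\big(e^{S(L_*)-|L-L_*|/(4\sigma)}\big)$ on all of $J$. Dominated convergence gives both the equivalent $B_{n,\ell}$ and the Gaussian limit for $\lh_1$.

Condition on $\lh_1=L$, still with $L=L_*+O(\sigma)$. The form of the integrand and Proposition~\ref{prop:tilt}(iii) show that $\tilde\lh$ is $(m,t_L)$-regular. By \eqref{eq:shares}, $C_{\tilde\lh}/C_{\lh}\to q$ in probability. Finally $m\sim m_*$, and by \eqref{eq:S2},
\[
\ed(m,\pm t_L)-\ed(m_*,\pm t_*)=O\Big(\frac\sigma{\sqrt{m_*}}+\frac{nt_*\sigma}{L_*}\Big)
=O\Big(1+\frac{n\sqrt{\log n}}{L_*^{3/2}}\Big)=O(1).
\]
So $\tilde\lh$ is $(m_*,t_*)$-regular along every such sequence $L$. This gives the regularity and the independence in Theorem~\ref{thm:main}(iii).
\end{proof}

\subsection{The critical window and the end of the proofs}\label{sec:end}

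\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:H}]
\emph{Before the mixing window.} Suppose $\ell/n-\log n\to-\infty$. We combine Lemmas~\ref{lem:dilute}, \ref{lem:loc} and~\ref{lem:cond} with \eqref{eq:SL} and \eqref{eq:Arough}.
\begin{itemize}
\item If $y<\kappa$, then $H_{n,\ell}\sim A_{n,\ell}$, and $\lh$ is condensed with probability $o(1)$.
\item If $y>\kappa$, then $H_{n,\ell}\sim B_{n,\ell}$, and $\lh_1\in J$ with probability $1-o(1)$.
\item If $y=\kappa$, then $H_{n,\ell}\sim A_{n,\ell}+B_{n,\ell}$. Up to events of probability $o(1)$, the partition is condensed exactly when $\lh_1\in J$. This has probability $B_{n,\ell}/(A_{n,\ell}+B_{n,\ell})+o(1)$.
\end{itemize}

\emph{The critical point.} The analysis of the function $S$ did not use that $n$ and $\ell$ are integers. For large $n$ and real $\ell\in[\ell_0/4,\ell_0/2]$, it shows that $L_*$ is a unique, interior and nondegenerate maximiser. So $B_{n,\ell}$ is smooth in $\ell$. Extend $A_{n,\ell}$ to real $\ell$ by $(\ell-1)!!=2^{\ell/2}\Gamma(\frac{\ell+1}2)/\sqrt\pi$.

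When $\ell\sim y\ell_0$ in this range, $\ell^{-1}\log(B_{n,\ell}/A_{n,\ell})$ tends to $F(x_*)-F(0)$, which has the sign of $y-\kappa$. We may therefore define $\ell_c$ as the smallest solution of
\[
A_{n,\ell}=B_{n,\ell},\qquad\ell\in[\ell_0/4,\ell_0/2],
\]
and it satisfies $\ell_c\sim\kappa\ell_0$. Since $(L_*,t_*)$ is a critical point of $S$,
\begin{equation}\label{eq:dl}
\frac{\partial}{\partial\ell}S(L_*)=\log\frac\ell{t_*}=\frac12\log\frac{\ell m_*^2}{2q_*},
\qquad\text{while}\qquad
\frac\partial{\partial\ell}\log A_{n,\ell}=\frac12\log\frac{\ell n^2}2+o(1).
\end{equation}
For $\ell\sim\ell_c$, the difference of these derivatives tends to $-\frac12\log(1-\rho)=\frac32\rho$. Moreover, the values of the prefactor $B_{n,\ell}e^{-S(L_*)}$ at $\ell$ and at $\ell_c$ are equivalent. Hence
\[
\log(B_{n,\ell}/A_{n,\ell})=\big(\tfrac32\rho+o(1)\big)(\ell-\ell_c)+o(1).
\]
This proves Theorem~\ref{thm:main}(i)--(iii) and Theorem~\ref{thm:H} when $\ell/n-\log n\to-\infty$.

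\emph{The mixing window and beyond.} Let $\ell/n-\log n\to c\in\mathbb R$. Then $n\in J$ and $e^{S(n)}=\binom n2^\ell/n!$. Integrating \eqref{eq:S1b} gives $S(n-m)-S(n)\to-2cm-\log m!$ for fixed $m$. For fixed $\mu\vdash m$, the corresponding term of \eqref{eq:high}, with $t=t_L$, is equivalent to $e^{S(n-m)}\Pl_m(\mu)$. Lemma~\ref{lem:conc} gives a geometric bound on the tail in $m$, and Lemma~\ref{lem:loc} discards the values $L\notin J$. Summing over $\mu$ proves Theorem~\ref{thm:main}(iv) and the last line of Theorem~\ref{thm:H} for finite $c$.

Since $(n)$ maximises $C_\lambda$, its probability $2\binom n2^\ell/(n!H_{n,\ell})$ is nondecreasing in $\ell$. The case $c=+\infty$ follows by comparison with large finite $c$. In both cases Theorem~\ref{thm:main}(i) is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
Here $q=0$, $L\sim L_*\sim2\ell/\log n$ and $\sigma^{-2}\sim t_*\sim(\log n)^2/(2\ell)$. The equation for $t_L$ gives $t_L=2\ell L^{-2}(1+O(\log^4n/n))$. By \eqref{eq:S1}, $S'(L)=O(\log^5n/n)$. Hence $L-L_*=o(\sigma)$ and $S(L_*)=S(L)+o(1)$. Also $\ed(m_*,t_*)=2\sqrt m+O(\log^2n)$, which gives the limit law.

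Replacing $t_L$ by $\ell/D(L)$ changes $S(L,t)$ by $O(\log^8n/n)$. Therefore
\[
S(L)=\log\frac{n!}{L!^2\,m!}-\frac{2m}L+\ell\log D(L)+\frac{m^2\ell^2}{L^4}+o(1).
\]
It remains to expand $\ell\log D(L)=\ell\log(L^2/2)-\ell/L-2m\ell/L^2+o(1)$.
\end{proof}

\section{Components of the associated maps}\label{sec:maps}

We work under the assumptions of Theorem~\ref{thm:map}. Let $X$ be the number of digons and $V$ the number of non-isolated vertices. Let $Y$ equal $q$ with probability $p$, and $1$ otherwise.

\begin{lemma}\label{lem:digons}
We have $2X/\ell\xrightarrow{d}Y$ and $V-2X=o_p(\ell)$.
\end{lemma}

\begin{proof}
We claim that, for fixed $i\ge0$ and $0\le j=O(n/\ell)$,
\begin{equation}\label{eq:ratio}
\frac{H_{n-j,\ell-2i}}{H_{n,\ell}}=\Big(\frac2{\ell n^2}\Big)^i\Big(\E\big[Y^ie^{-Yj\ell/n}\big]+o(1)\Big).
\end{equation}
For $\ell=O(\ell_0)$, the formula holds for $A$ in place of $H$, with $Y=1$, directly from the definition of $A$. For $\ell\ge(1-o(1))\ell_c$, it holds for $B$ in place of $H$, with $Y=\lim q_*$. Indeed, the prefactors $Be^{-S(L_*)}$ are equivalent, and we can integrate the first identity of \eqref{eq:dl} together with
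\[
\frac\partial{\partial n}S(L_*)=\Psi(n+1)-\Psi(m_*+1)-\frac2{L_*}-t_*+(\partial_m\Phi_m)(t_*)\big|_{m=m_*}=(q_*+o(1))\frac\ell n .
\]
Theorem~\ref{thm:H} now gives \eqref{eq:ratio}.

Write $(x)_i$ for a falling factorial. Choosing the vertices and the edge labels of $i$ digons gives
\[
\E[(X)_i]=\frac{(n)_{2i}(\ell)_{2i}}{4^i}\,\frac{H_{n-2i,\ell-2i}}{H_{n,\ell}}=\Big(\frac\ell2\Big)^i\big(\E[Y^i]+o(1)\big),
\]
where we used that $Y=0$ unless $\ell=o(n)$. This proves the first claim.

Next take $j=\lceil n/\ell\rceil$ and $w=j\ell/n\asymp1$. The probability that $j$ uniformly chosen distinct vertices are all isolated is $H_{n-j,\ell}/H_{n,\ell}$. It is at most $\E[e^{-wV/\ell}]$. So \eqref{eq:ratio} and the first claim give $\E[e^{-wV/\ell}]\ge\E[e^{-2wX/\ell}]-o(1)$. Since $2X\le V$ and $2X\le\ell$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
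By Lemma~\ref{lem:digons}, it suffices to assume $p>0$ and to consider maps with $|2X-q\ell|\le v$ and $V-2X\le v$, for a suitable sequence $v=o(\ell)$. We must show that almost all of their $\ell-2X$ edges outside digons lie in one component. As in \cite[Section 5]{CLW}, we count the maps that can be split.

Fix $\eps\in(0,1/5)$, and suppose that no component has more than $\ell-2X-\eps\ell$ edges. Then the components other than digons and isolated vertices can be divided into two groups, with $\ell_1,\ell_2\ge\eps\ell$ edges. Each group is a factorisation of the identity involving at most $v$ points.

Let $N_j$ count such factorisations with $j\in[\eps\ell,\ell]$ factors. Put $n'=\lfloor\eta n\rfloor$, where $\eta\to0$ so slowly that $v=o(n')$, $v\log(1/\eta)=o(\ell)$ and $\eta\ge(\log n)^{-1/2}$. For $k\le v$ we have $\binom nk\le(2/\eta)^k\binom{n'}k$. Sorting factorisations by the set of points involved gives $N_j\le e^{o(\ell)}H_{n',j}$. In the notation of Section~\ref{sec:rough}, the pair $(n',j)$ has $b=0$ and $x_*=2$. By Theorem~\ref{thm:H}, \eqref{eq:SL} and \eqref{eq:gap},
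\[
N_j\le e^{o(\ell)}\Big(\frac{2j^2}{e^2a^2}\Big)^j .
\]

For given $X,\ell_1,\ell_2$, the number of maps to be excluded is therefore at most
\[
\ell!\,\frac{(n^2/4)^X}{X!}\,\frac{N_{\ell_1}N_{\ell_2}}{\ell_1!\,\ell_2!}
\le2^{-\eps\ell}e^{o(\ell)}\Big(\frac\ell e\Big)^\ell\Big(\frac{en^2}{4X}\Big)^X\Big(\frac{2(\ell-2X)}{ea^2}\Big)^{\ell-2X}.
\]
We used $\ell_1^{\ell_1}\ell_2^{\ell_2}\le2^{-\eps\ell}(\ell_1+\ell_2)^{\ell_1+\ell_2}$. For the original pair $(n,\ell)$ we have $x_*=2(1-q)$ and $n^2a^4/\ell^3\to2qx_*^2$. So the logarithm of the right side is at most
\[
\ell\big(\Lambda+\log x_*-1+\tfrac32q-\eps\log2+o(1)\big)=\log B_{n,\ell}-\eps\ell\log2+o(\ell),
\]
by \eqref{eq:gap}. There are $O(\ell^2)$ choices of $X,\ell_1,\ell_2$, so these maps have total probability $o(1)$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
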